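# Proof of a diverging thermoelectric figure of merit in a hard-point gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider coupled particle and energy transport in a diatomic hard-point gas of length $L$ between two thermochemical baths. Particles that meet pass through each other with probability $p$, and otherwise collide elastically. For every $0<p<1$ and every mass ratio other than one, we prove that the figure of merit $ZT$ lies between $L^{1/3-\delta}$ and $L^{5/6+\delta}$, up to constants and for any $\delta>0$. Carnot efficiency is thus approached while the power factor stays bounded away from zero. No local equilibrium or mixing is assumed. For the deterministic gas, $p=0$, we obtain explicit ballistic bounds on the electric conductance and show that $ZT=O(L)$.

## 1. Introduction

In linear response, the efficiency of a thermoelectric device is fixed by the figure of merit $ZT=\sigma S^2T/\kappa$, and the Carnot value requires $ZT\to\infty$ [1]. Independent carriers can reach this limit by passing through a narrow energy filter [2], but the power then vanishes.

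Interactions offer another route. Simulations of the disordered hard-point gas gave $ZT\propto L^{0.79}$ [3,4]. Saito, Benenti and Casati [4] ruled out energy filtering and attributed the growth to a broad, slightly shifted Maxwellian velocity distribution, whose form they postulated. Benenti, Casati and Wang [5] then traced the effect to momentum conservation. Their argument assumes that momentum is the only relevant conserved quantity and that the large-size and long-time limits commute. It has numerical support in other models too [6].

Luo, Benenti, Casati and Wang [7] found numerically that the hard-point gas exceeds the power–efficiency bound for independent carriers. They also introduced the passing probability $p$, and observed that $ZT$ keeps growing with $L$ for $p<1$. Hydrodynamics [8] predicts $ZT\propto L^{2/3}$. To our knowledge, the divergence has not been proved in any of these models.

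Rigorous work on anomalous heat conduction does not fill this gap. Open systems have been solved when the chain is harmonic with conservative noise [9,10]. For nonlinear chains there are Green–Kubo bounds with a time cutoff [11,12]. A conductance, however, involves infinite times at fixed length.

In this paper we prove the divergence for the model of Ref. [7]. For unequal masses, any $0<p<1$ and chemical potential $\mu\neq3k_BT/2$, we show that at large $L$

$$
\sigma\asymp L,\qquad L^{1/6-\delta}\lesssim\kappa\lesssim L^{2/3+\delta},\qquad L^{1/3-\delta}\lesssim ZT\lesssim L^{5/6+\delta}.
$$

The divergence persists if $p$ tends to zero as a sufficiently small power of $L$. We do not prove it at $p=0$, for which we obtain the weaker Theorem 1.

The proof borrows several ideas: forward and backward martingales [13], expansions by polynomial degree [14], the replacement of a current by a quadratic field [15], hypocoercive correctors [16], and lower bounds from linear [17] and quadratic [18] conserved quantities. The main new step is a recursion in which sound carries slow fluctuations into the baths, leaving a smaller error of higher degree.

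Sections 2 and 3 define the transport coefficients and the model. Section 4 gives the bounds that follow from conservation laws alone. Section 5 proves the divergence, and Section 6 concludes.

## 2. The thermoelectric figure of merit $ZT$

We set $k_B$, the charge and the equilibrium temperature to one. Let $\varepsilon$ be the kinetic energy of a particle. The bias between the left and right baths is encoded in the function

$$
h=(\beta_l\mu_l-\beta_r\mu_r)-(\beta_l-\beta_r)\varepsilon .
$$

For $g=g_0+g_1\varepsilon$, the combination $g_0J_\rho+g_1J_u$ of particle and energy currents equals $\mathcal L(g,h)$ to first order, where $\mathcal L$ is the Onsager form. The conductances $G=\sigma/L$ and $K=\kappa/L$, the thermopower and the figure of merit are

$$
G=\mathcal L(1,1),\quad K=\mathcal L(\varepsilon,\varepsilon)-\frac{\mathcal L(1,\varepsilon)^2}{G},\quad S=\frac{\mathcal L(1,\varepsilon)}{G}-\mu,\quad ZT=\frac{GS^2}{K}.
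$$

Put $w=\varepsilon-\frac32$ and $S_\infty=\frac32-\mu$. Completing the square gives

$$
\mathcal L(w+\alpha,w+\alpha)=K+G\,(\alpha+S-S_\infty)^2\qquad(\alpha\in\mathbb R). \tag{1}
$$

## 3. Modeling the gas and the thermochemical baths

A particle $z=(x,\xi)$ has position $x\in[0,L]$ and type $\xi=(\mathsf m,v)$, with $\mathsf m\in\{m,M\}$. Its momentum is $j=\mathsf mv$ and its energy is $\varepsilon=\mathsf mv^2/2$. The measure $\nu(d\xi)$ gives mass $\mathsf m$ a weight $\rho_{\mathsf m}>0$ and a centered Gaussian velocity of variance $1/\mathsf m$. With $\rho=\rho_m+\rho_M$,

$$
\int2\varepsilon\,d\nu=\rho,\qquad\int2\varepsilon w\,d\nu=0,\qquad\int(2\varepsilon)^2w\,d\nu=3\rho . \tag{2}
$$

Particles move freely between encounters. At each encounter they independently pass with probability $p$ or collide with probability $1-p$. Let $\mathcal R$ be the elastic collision map on pairs of types. For equal masses a collision only exchanges labels, so we take $\mathcal R$ to be the identity there. The map $\mathcal R$ is an involution preserving $\nu\otimes\nu$ and $|v-v'|$.

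The baths are those of Refs. [4,7]. Bath $\alpha=l,r$ absorbs every particle that reaches it. It injects inward-moving particles as a Poisson process of intensity $|v|e^{h_\alpha}\nu(d\xi)$, where $h_\alpha=\beta_\alpha\mu_\alpha-\mu-(\beta_\alpha-1)\varepsilon$. We take $h_l=-h_r=h/2$.

Free flight and $\mathcal R$ preserve the flux measures of entrances, exits and encounters. Hence, at $h=0$, the Poisson state of intensity $\lambda(dz)=dx\,\nu(d\xi)$ is stationary. The stationary process $\omega_t$, including the outcomes of encounters, is invariant in law under $t\to-t$, $v\to-v$. The total flux is finite, so Poincaré recurrence prevents events from accumulating (cf. [19]). All expectations refer to this process.

For a function $u(\xi)$ that is odd in $v$ and polynomially bounded, let $A_t(u)$ be its sum over the particles entering during $[0,t]$. Let $B_t(u)$ be its sum over those leaving. By time reversal, both are Poisson sums with intensity $|v|\nu$. With $s=\operatorname{sign}v$, the integrated current of $g$, averaged over the two contacts, is

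$$
J_t(g)=\tfrac12\,[A_t(sg)+B_t(sg)].
$$

Switching on the bias during $[0,t]$ multiplies the path measure by $1+\frac12A_t(sh)$ to first order. Time reversal gives $\mathbb E[J_t(g)A_t(sh)]=\mathbb E[J_t(g)B_t(sh)]$. Taking the bias to zero first and then $t\to\infty$, as usual in linear response, we obtain

$$
\mathcal L(g,h)=\lim_{t\to\infty}\frac1{2t}\,\mathbb E[J_t(g)J_t(h)]. \tag{3}
$$

This limit exists. Without injection, $\sum\mathsf mxv$ grows at rate $\sum\mathsf mv^2$ between exits and cannot grow indefinitely, so the particles leave one by one. The empty state is therefore accessible. Having positive stationary probability, it is a regeneration state with finite mean return time. Over one cycle, $A(u)$ has finite variance by Wald's identity, and so does $B(u)$ by time reversal. The regenerative central limit theorem and the Poisson bound on fourth moments then give convergence in (3).

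Below, $L\ge1$. Constants $C$, and those implied by $\lesssim$, may depend on the masses, the densities, $\mu$, $\delta$, and the orders and degrees of the polynomials involved. They never depend on $L$, $p$, or the auxiliary length $\ell$.

## 4. Consequences of the conservation laws

Define

$$
G_0=\frac12\int|v|\,d\nu,\qquad
G_*=\frac{\rho^2}{2\int|v|j^2d\nu}
=\frac{\pi}{4}\,\frac{\rho^2\,G_0}{\big(\sum\rho_{\mathsf m}\mathsf m^{1/2}\big)\big(\sum\rho_{\mathsf m}\mathsf m^{-1/2}\big)} .
$$

Here $G_0$ is the conductance of the non-interacting gas.

**Theorem 1.** *For all masses, all $p\in[0,1]$ and all $L\ge1$,*

$$
G_*\le G\le G_0,\qquad G_*(S-S_\infty)^2\le K,\qquad K\ge\frac1{CL}, \tag{4}
$$

$$
K\le\mathcal L(w,w)\le(1+G_0/G_*)\,K. \tag{5}
$$

*In particular, $ZT\le CL$. If $\mu\ne3/2$, then $ZT\to\infty$ if and only if $K\to0$.*

Ref. [4] uses equal injection rates, so that $\rho_{\mathsf m}\propto\sqrt{\mathsf m}$, and $M/m=\pi$. In that case $G_*\approx0.73\,G_0$.

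We first introduce a way of measuring fluctuations. A *forward noise* is a square-integrable martingale $X_t^+$ that is an additive functional of the process and is uncorrelated with every $A_t(u)$. A *backward noise* $X_t^-$ is the corresponding object for the reversed process, so it is uncorrelated with every $B_t(u)$. Put $\|X^\pm\|^2=\mathbb E(X_t^\pm)^2/t$.

The *cost* $[Y]$ of an additive functional $Y_t$ is the infimum of $\|X^+\|+\|X^-\|$ over all representations

$$
Y_t=X_t^++X_t^-+f(\omega_t)-f(\omega_0),\qquad\mathbb Ef^2<\infty . \tag{6}
$$

For an observable $\varphi(\omega)$, we write $[\varphi]$ for the cost of its time integral. The cost satisfies the triangle inequality, and

$$
\limsup_{t\to\infty}t^{-1}\mathbb EY_t^2\le[Y]^2 . \tag{7}
$$

**Lemma 1.** *For odd $u$ and $g=g_0+g_1\varepsilon$,*

$$
\mathcal L(g,g)\ge\frac{\left(\int vgu\,d\nu\right)^2}{2\left(\int|v|u^2d\nu+[A(u)-B(u)]^2\right)} .
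$$

*Proof.* Take a representation (6) of $A(u)-B(u)$. Then $Z_t=A_t(u)-X_t^+$ differs from $B_t(u)+X_t^-$ by a term bounded in mean square. Pairing the first expression with $A_t(sg)$ and the second with $B_t(sg)$ gives

$$
\mathbb E[J_t(g)Z_t]=t\int vgu\,d\nu+O(\sqrt t).
$$

Also $\mathbb EZ_t^2=t\,(\int|v|u^2d\nu+\|X^+\|^2)$. Apply the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 1.* The triangle inequality in (3) gives $\mathcal L(g,g)\le\frac12\int|v|g^2d\nu$, and hence $G\le G_0$.

The difference $A_t(j)-B_t(j)$ is the change in total momentum, so its cost is zero. Lemma 1 and (2) give $G\ge G_*$ and $\mathcal L(w+\alpha,w+\alpha)\ge G_*\alpha^2$. Choosing $\alpha=S_\infty-S$ in (1) proves the bound on $S$. Choosing $\alpha=0$ then proves (5).

Next let $P=\sum j$, $Q=\sum2\varepsilon-\rho L$ and $u=2\varepsilon j$. The product $PQ$ changes only at entrances and exits. Adding a particle changes it by $u+jQ+2\varepsilon P$. The sums of $jQ+2\varepsilon P$ over entrances and over exits have the same compensator, which cancels in their difference. Since $P$ and $Q$ are centered with variance $O(L)$, the compensated sums are noises of squared norm $O(L)$. Thus $[A(u)-B(u)]^2\lesssim L$. By (2),

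$$
\int vwu\,d\nu=3\rho, \tag{8}
$$

so Lemma 1 gives $\mathcal L(w,w)\gtrsim1/L$, and (5) gives the bound on $K$. The statements about $ZT$ follow because $K$, and hence $S$, is bounded. ∎

## 5. One-dimensional interacting gas

From now on $M\ne m$ and $0<p<1$. We write $\vartheta=1/[p(1-p)]$.

**Theorem 2.** *For every $0<\delta\le1/6$ there is a constant $C$, independent of $p$ and $L$, such that*

$$
\frac{L^{-5/6-\delta}}{C\vartheta}\le K\le C\vartheta L^{-1/3+\delta}. \tag{9}
$$

*If $\mu\ne3/2$ and $L^{1/3-\delta}\ge C\vartheta$, then*

$$
\frac{L^{1/3-\delta}}{C\vartheta}\le ZT\le C\vartheta L^{5/6+\delta}. \tag{10}
$$

### 5.1. Collision invariants and sound modes

By a polynomial in $\xi$ we mean a polynomial in $v$ for each mass. Let $\mathcal H\subset L^2(\nu)$ be spanned by $j$, $\varepsilon$ and the indicators of the two masses. Let $\Pi$ be the orthogonal projection onto $\mathcal H$. A polynomial orthogonal to $\mathcal H$ is called *fast*.

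**Lemma 2.** *For every fast $q$ there is a symmetric polynomial $\Gamma(\xi_0,\xi_1)$ with*

$$
\Gamma\circ\mathcal R=-\Gamma,\qquad\int\Gamma(\xi_0,\xi_1)\,\nu(d\xi_0)=q(\xi_1).
$$

*The quotient $b=\Gamma/(v_0-v_1)$ is a polynomial. If $q$ is odd, $\Gamma$ can be chosen odd under reversal of both velocities, and $b$ is then even.*

*Proof.* For a polynomial $g$, let $\Gamma_g$ be $g(\xi_0)+g(\xi_1)$ minus its composition with $\mathcal R$. The map $\mathcal Cg=\int\Gamma_g\,\nu(d\xi_0)$ does not raise the degree and commutes with velocity reversal. Moreover,

$$
\langle g',\mathcal Cg\rangle=\tfrac14\iint\Gamma_{g'}\Gamma_g\,d\nu\,d\nu .
$$

On polynomials of degree at most $k$, with $k\ge2$, the range of $\mathcal C$ is therefore the orthogonal complement of $\{g:\Gamma_g=0\}$.

Let $\theta=M/(m+M)$. The condition $\Gamma_g=0$ says that $g_m(V+\theta y)+g_M(V-(1-\theta)y)$ is even in $y$. The terms of orders $y$ and $y^3$ give

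$$
\theta g_m'=(1-\theta)g_M',\qquad\theta^3g_m'''=(1-\theta)^3g_M''' .
$$

Since $\theta\ne1/2$, these force $g_m'''=g_M'''=0$, and then $g\in\mathcal H$. Hence $q=\mathcal Cg$ for some polynomial $g$, which can be taken odd if $q$ is odd. Set $\Gamma=\Gamma_g$. It vanishes at $v_0=v_1$, where $\mathcal R$ acts trivially. ∎

We have $vj=2\varepsilon$, while $\Pi(ve)=j\langle e,2\varepsilon\rangle/\langle j,j\rangle$ for even $e\in\mathcal H$. Thus $\Pi v\Pi$ has an orthonormal eigenbasis in $\mathcal H$, whose elements we call *modes*:

- Two *sound modes* combine $j$ and $\varepsilon$. Their speeds are $\pm c$, where $c^2=3\rho/(m\rho_m+M\rho_M)$.
- Two *static modes* are even and orthogonal to $\varepsilon$. Their speed is zero.

A mode $e$ of speed $c_e$ satisfies

$$
ve=c_ee+q_e,\qquad q_e\text{ fast, odd, of degree at most }3. \tag{11}
$$

In particular, $ve$ is always orthogonal to the static modes.

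### 5.2. A balance equation

A *kernel* of order $n$ is a function $F(z_1,\dots,z_n)$, with positions in $\mathbb R^n$. Its norm $\|F\|$ is that of $L^2(\lambda^{\otimes n})$ on the whole space, and $\nabla$ acts on positions. Using only the restriction of $F$ to the box $[0,L]^n$, define

$$
I_n(F)=\sum_{E\subset\{1,\dots,n\}}(-1)^{n-|E|}\sum_{(z_i)_{i\in E}}^{\ne}\int F\prod_{i\notin E}\lambda(dz_i). \tag{12}
$$

The inner sum runs over distinct particles of $\omega$. This is the multiple Poisson integral [20]. It is unchanged by permuting the arguments of $F$. For $n\geq1$ it is centered, and $\mathbb EI_n(F)^2\le n!\|F\|^2$. Writing $D_zf(\omega)=f(\omega+z)-f(\omega)$, one has

$$
D_zI_n(F)=\sum_iI_{n-1}(F|_{z_i=z}).
$$

Let $\mathcal T=\sum_iv_i\partial_{x_i}$ be the streaming operator, and put

$$
Q_0=\int\Big(1+\sum_i|v_i|\Big)F^2,\qquad
Q_1=\sum_i\int_{x_i\in\{0,L\}}|v_i|F^2+\sum_{i<k}\int_{x_i=x_k}|v_i-v_k|F^2 .
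$$

These integrals run over the box, or the indicated sections of it, and over all types. In the next lemma, $F$ and $\mathcal TF$ are assumed to be polynomially bounded in the velocities.

**Lemma 3.** *(i) If $n\ge2$ and $F$ is smooth in the positions, then*

$$
[I_n(\mathcal TF)]^2\lesssim\vartheta\,(Q_0+Q_1).
$$

*The term $Q_0$ can be omitted if $F$ takes values in $\mathcal H^{\otimes n}$.*

*(ii) Let $n\ge1$, let $q,b$ be as in Lemma 2, and let $\Phi=\Phi(x_1,z_2,\dots,z_n)$. Suppose*

$$
F(z_0,\dots,z_n)=\tfrac12\operatorname{sign}(x_0-x_1)\,b(\xi_0,\xi_1)\,W, \tag{13}
$$

*where $W$ is smooth in the positions for $v_0\neq v_1$ and equals $\Phi$ at $x_0=x_1$. Then*

$$
\big[I_{n+1}(\mathcal TF)-2I_n(q(\xi_1)\Phi)\big]^2\lesssim\vartheta\,(Q_0+Q_1).
$$

*Here $\mathcal TF$ is computed away from $x_0=x_1$, and $F^2$ on that hyperplane means its limit.*

*Proof.* We follow $f=I(F)$ along a trajectory.

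*Free flight.* In each term of (12), time evolution acts only on the particles. Add and subtract the action of $\mathcal T$ on the integrated variables, and integrate in their positions at fixed velocities. In case (i) this gives

$$
\dot f=I(\mathcal TF)+\int_{\rm out}|v|D_zf\,d\nu-\int_{\rm in}|v|D_zf\,d\nu , \tag{14}
$$

where "in" and "out" denote inward and outward states at the two ends.

In case (ii), the distributional derivative of $F$ also contains $\delta(x_0-x_1)\Gamma\Phi$. If $z_0$ and $z_1$ are both particles, this term is a jump at an encounter, treated below. If exactly one of them is integrated, it contributes $-I_n(q\Phi)$, and there are two such choices. If both are integrated, it vanishes because $\int q\,d\nu=0$. Thus $-2I_n(q\Phi)$ is added to (14).

*Boundaries.* At an entrance $f$ jumps by $D_zf$, evaluated before the event. At an exit it jumps by $-D_zf$, evaluated after the event. The integrals in (14) are exactly the forward and backward compensators of these jumps. The kernel has order at least two, so $\mathbb ED_zf=0$. The compensated sums are therefore noises, with squared norms $\lesssim Q_1$.

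*Encounters.* Consider an encounter at $x$, with the other particles forming $\omega'$. Let $\zeta=1$ for a collision and $\zeta=0$ for a passage. Let $\bar f$ be the value of $f$ at contact, with $\operatorname{sign}0=0$, as a function of the two types. Put $\Delta=\bar f\circ\mathcal R-\bar f$. In case (i) the jump is $\zeta\Delta$.

In case (ii), put $a=\Gamma/|v_0-v_1|$ and $\Psi=I_{n-1}(\Phi(x,\cdot))(\omega')$. Then $f=\bar f-a\Psi$ just before the encounter and $f=\bar f+a\Psi$ just after it, each evaluated at the current velocities. Since $a\circ\mathcal R=-a$, the jump is

$$
\zeta\Delta+(1-\zeta)\,2a\Psi .
$$

Both $\Delta$ and $2a\Psi$ change sign under $\mathcal R$. For any such function $\Lambda$, define

$$
X^+=\sum(\zeta-1+p)\Lambda_{\rm before},\qquad X^-=\sum(\zeta-1+p)\Lambda_{\rm after},
$$

with sums over encounters. These are forward and backward noises. Checking the two values of $\zeta$ gives

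$$
\sum\zeta\Lambda_{\rm before}=\frac{X^+-X^-}{2p},\qquad
\sum(1-\zeta)\Lambda_{\rm before}=-\frac{X^++X^-}{2(1-p)} .
$$

By the Mecke formula [20], $\|X^\pm\|^2=p(1-p)\,\mathcal E(\Lambda)$, where

$$
\mathcal E(\Lambda)=\frac12\int_0^Ldx\iint|v-v'|\,\mathbb E\Lambda^2\,d\nu\,d\nu
$$

and $\omega'$ is Poisson. Both sums thus have squared cost at most $\vartheta\,\mathcal E(\Lambda)$.

Finally, write $\bar f=f(\omega')+D_zf+D_{z'}f+D_zD_{z'}f$. The first term drops out of $\Delta$. The next two contribute $\lesssim Q_0$ to $\mathcal E(\Delta)$. They drop out too when $F$ is $\mathcal H^{\otimes n}$-valued, since elements of $\mathcal H$ are collision invariants. The last term, and also $a\Psi$, contribute $\lesssim Q_1$. Collecting all terms gives a representation (6) with the stated bound. ∎

From here on, kernels are polynomial of bounded degree in the velocities unless stated otherwise. The trace inequality $\sup_y\phi(y)^2\le\|\phi\|\,\|\phi'\|$ turns Lemma 3(i) into

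$$
[I_n(\mathcal TF)]^2\lesssim\vartheta\big(\|F\|^2+\|F\|\,\|\nabla F\|\big), \tag{15}
$$

without the first term if $F$ is $\mathcal H^{\otimes n}$-valued.

At fixed $L$, the terms $f$ and $X^\pm$ that we construct depend linearly and continuously on the kernel, in the norms appearing in the bounds. It therefore suffices to prove (15) and Lemma 4 for smooth compactly supported kernels, and to extend them by density.

### 5.3. Fast terms, short waves and long waves

We write $\Pi_n=\Pi^{\otimes n}$.

**Lemma 4.** *For $n\ge1$ and any square-integrable kernel $H$,*

$$
[I_n((1-\Pi_n)H)]^2\lesssim\vartheta L\,\|H\|^2 .
$$

*Proof.* Expanding in a finite orthonormal basis of polynomials and permuting arguments, we may assume that $H=q(\xi_1)\Phi$ with $q$ fast. In (13), take for $W$ the function $\Phi$ evaluated at the positions $x_i+v_i\tau$, where

$$
\tau=\frac{x_1-x_0}{v_0-v_1}
$$

is the time at which particles $0$ and $1$ would meet in free flight. This $W$ is polynomially bounded, though not polynomial, and $\mathcal TF=0$.

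At fixed velocities and fixed $x_0-x_1\in[-L,L]$, the function $W$ is a translate of $\Phi$. Hence $Q_0\lesssim L\|\Phi\|^2$.

Each term of $Q_1$ is at most the flux of $F^2$ through a hyperplane. The function $F^2$ is constant along free trajectories, and almost every such trajectory crosses each of these hyperplanes once. Each flux therefore equals the flux through $x_0=x_1$, which is $\lesssim\|\Phi\|^2$. Apply Lemma 3(ii). ∎

Fix $1\le\ell\le L$ and a smooth even probability density $\eta$ supported in the unit ball. Let $H^\flat$ denote the convolution of $H$ in the positions with $\ell^{-n}\eta(\cdot/\ell)$.

**Lemma 5.** *If $n\ge2$ and $H$ is $\mathcal H^{\otimes n}$-valued, then*

$$
[I_n(H-H^\flat)]^2\lesssim\vartheta\,(\ell^2+L)\,\|H\|^2 .
$$

*Proof.* For $k\in\mathbb R^n\setminus\{0\}$, the matrix $N(k)=\Pi_n(k\cdot v)^2\Pi_n$ is positive definite on $\mathcal H^{\otimes n}$. Homogeneity and compactness give $N(k)\gtrsim|k|^2$. Define $F$ by its spatial Fourier transform:

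$$
\hat F(k)=-i\,(k\cdot v)\,N(k)^{-1}\big(1-\hat\eta(\ell k)\big)\hat H(k).
$$

Then $\Pi_n\mathcal TF=H-H^\flat$. Since $|1-\hat\eta(\ell k)|\lesssim\min(1,\ell|k|)$, we have $\|F\|\lesssim\ell\|H\|$ and $\|\nabla F\|\lesssim\|H\|$. Apply (15) to $\mathcal TF$ and Lemma 4 to $(1-\Pi_n)\mathcal TF$. ∎

We now single out the kernels that reproduce themselves in the recursion. Call a kernel *primary* if it has the form

$$
H=q(\xi_1)\,e_2(\xi_2)\cdots e_n(\xi_n)\,U(x_1,\dots,x_n).
$$

Here $q$ is a normalized odd fast polynomial of degree at most three, the $e_i$ are modes, and $U\in C_c^\infty(\mathbb R^n)$. Put

$$
|U|_\ell^2=\|U\|^2+\ell^2\|\nabla U\|^2 .
$$

Let $\Theta_n$ be the smallest constant such that $[I_n(H)]^2\le\vartheta\,\Theta_n|U|_\ell^2$ for all primary kernels of order $n$. Lemma 4 gives

$$
\Theta_n\lesssim L. \tag{16}
$$

**Lemma 6.** *Let $n\ge2$ and $H=e_1\cdots e_nU$, with $U$ square integrable and supported in the box. If at least one $e_i$ is a sound mode, then*

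$$
[I_n(H^\flat)]^2\lesssim\vartheta\left(\frac{L^2}{\ell}+\frac{L^2}{\ell^2}\,\Theta_n\right)\|U\|^2 .
$$

*Proof.* Let $\mathbf c=(c_{e_1},\dots,c_{e_n})$, and define

$$
V(x)=-\int_0^{3L/c}U^\flat(x+t\mathbf c)\,dt,\qquad F=e_1\cdots e_nV .
$$

The support of $U^\flat$ lies in $[-L,2L]^n$, and at least one coordinate moves a distance $3L$. Therefore $\mathbf c\cdot\nabla V=U^\flat$ in the box. By (11), in the box,

$$
\mathcal TF=H^\flat+\sum_iq_{e_i}(\xi_i)\prod_{k\ne i}e_k(\xi_k)\;\partial_{x_i}V .
$$

Derivatives of $V$ of order $r\le2$ have norm $\lesssim L\ell^{-r}\|U\|$. Since $F$ is $\mathcal H^{\otimes n}$-valued, (15) gives

$$
[I_n(\mathcal TF)]^2\lesssim\vartheta L^2\ell^{-1}\|U\|^2 .
$$

Up to a permutation and a constant factor, each term of the sum is primary, with $|\partial_{x_i}V|_\ell\lesssim(L/\ell)\|U\|$. The definition of $\Theta_n$ completes the proof. ∎

### 5.4. The recursion

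**Proposition.** *Let $0<\delta\le1/6$ and $\ell=L^{2/3+\delta}$. Then $\Theta_n\lesssim\ell$ for every fixed $n\ge1$.*

*Proof.* Take a primary kernel $q\Phi$, with $\Phi=e_2\cdots e_nU$. Choose $\Gamma$ odd and $b$ even as in Lemma 2. Let $\chi$ be smooth and even, supported in $[-1,1]$, and equal to one near zero. With $y=x_0-x_1$, use $W=\chi(y/\ell)\Phi$ in (13).

The variable $y$ ranges over a length $2\ell$, so $Q_0\lesssim\ell\|U\|^2$. Sections involving $x_0$ contribute $\lesssim\|U\|^2$ to $Q_1$. By the trace inequality, the other sections contribute $\lesssim\ell\|U\|\|\nabla U\|$. Lemma 3(ii) thus gives

$$
[I_n(q\Phi)]^2\lesssim\vartheta\ell\,|U|_\ell^2+[I_{n+1}(R)]^2, \tag{17}
$$

where $R$ is the restriction to the box of

$$
\mathcal TF=\tfrac12\operatorname{sign}(y)\Big(\ell^{-1}\chi'(y/\ell)\,\Gamma\,\Phi+\chi(y/\ell)\,b\sum_{i=1}^nv_i\partial_{x_i}\Phi\Big). \tag{18}
$$

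In particular,

$$
\|R\|^2\lesssim\ell^{-1}|U|_\ell^2 . \tag{19}
$$

We claim that $R$ is orthogonal, in the types, to every product of $n+1$ static modes. The first term of (18) and the term $i=1$ are odd under reversal of $(v_0,v_1)$, whereas static modes are even. Each term with $i\ge2$ contains $v_ie_i$, which is orthogonal to static modes by (11). This proves the claim.

Put $H=\Pi_{n+1}R$ and split

$$
R=(1-\Pi_{n+1})R+(H-H^\flat)+H^\flat .
$$

Lemmas 4 and 5 apply to the first two parts. Expand $H$ in products of modes. By the claim, every product that occurs contains a sound mode, so Lemma 6 applies to the third part. Combining these bounds with (17) and (19), we obtain

$$
\Theta_n\le C_n\left(\ell+\frac L\ell+\frac{L^2}{\ell^2}+\frac{L^2}{\ell^3}\,\Theta_{n+1}\right). \tag{20}
$$

For $\ell=L^{2/3+\delta}$, this implies $\Theta_n\le3C_n(\ell+L^{-3\delta}\Theta_{n+1})$. Iterate $k=\lceil1/(9\delta)\rceil$ times and use (16) for $\Theta_{n+k}$. The last term is $\lesssim L^{1-3\delta k}\le L^{2/3}$. Only finitely many orders occur, so the constants are independent of $L$. ∎

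### 5.5. Proof of Theorem 2

By (5), it is enough to prove (9) for $\mathcal L(w,w)$. We keep $\ell=L^{2/3+\delta}$.

*Upper bound.* The observable $f=\sum(x/L-\frac12)\,w(\xi)$ does not jump at encounters. At each entrance or exit it jumps by $-sw/2$. Therefore

$$
J_t(w)=\frac1L\int_0^tI_1(vw)\,dt'-f(\omega_t)+f(\omega_0). \tag{21}
$$

The polynomial $vw$ is odd, and it is orthogonal to $j$ by (2), so it is fast. Choose a smooth cutoff $U$ equal to one on $[0,L]$, with $|U|_\ell^2\lesssim L$. Equations (3), (7) and (21), together with the Proposition, give

$$
\mathcal L(w,w)\le\frac{[I_1(vw)]^2}{2L^2}\lesssim\frac{\vartheta\ell}{L}=\vartheta L^{-1/3+\delta}.
$$

*Lower bound.* We localize the product of momentum and energy used in Section 4. Let $\ell_0=L^{5/6}\ge\ell$ and $\phi(y)=\chi(y/\ell_0)$, and set

$$
F=\phi(x_1-x_2)\,j(\xi_1)\,2\varepsilon(\xi_2),\qquad u=2\varepsilon j,\qquad f=I_2(F)+I_1(u).
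$$

The term $I_1(u)$ restores the diagonal of the double sum over particles. Hence $f$ depends only on the momentum and energy densities, and does not jump at encounters. By (14), its increment is

$$
A_t(u)-B_t(u)+\int_0^tI_2(\mathcal TF)\,dt'
$$

plus the boundary noises of $I_2(F)$, whose squared norms are $\lesssim\ell_0$.

Write $2\varepsilon v=c^2j+q_*$, with $q_*$ odd and fast. Then

$$
\mathcal TF=\phi'(x_1-x_2)\,\big(4\varepsilon_1\varepsilon_2-c^2j_1j_2-j_1\,q_*(\xi_2)\big).
$$

Since $\phi'$ is odd, the first two terms are antisymmetric under exchange of the particles and vanish under $I_2$. After a smooth cutoff outside the box, the last term is a combination of primary kernels with $|U|_\ell^2\lesssim L/\ell_0$. The Proposition gives

$$
[A(u)-B(u)]^2\lesssim\ell_0+\vartheta\,\frac{\ell L}{\ell_0}\lesssim\vartheta L^{5/6+\delta}.
$$

Lemma 1 and (8) now yield $\mathcal L(w,w)\gtrsim\vartheta^{-1}L^{-5/6-\delta}$. This proves (9).

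Finally, suppose that $\mu\neq3/2$ and that $L^{1/3-\delta}/\vartheta$ is large enough. Then (4) and (9) give $|S-S_\infty|\le|S_\infty|/2$. Since $G_*\le G\le G_0$, the bounds (10) follow. ∎

## 6. Conclusions

For unequal masses and any $0<p<1$, the open hard-point gas has a ballistic electric conductance and a thermal conductance that vanishes as a power of the length. Its thermopower tends to $3/2-\mu$. When this limit is nonzero, the standard linear-response formulas [1] give

$$
1-\frac{\eta_{\max}}{\eta_C}=\frac{2}{1+\sqrt{1+ZT}}=O\big(L^{-1/6+\delta/2}\big),\qquad
\liminf_{L\to\infty}\frac{P_{\max}}{(\Delta T)^2}\ge\frac{G_*S_\infty^2}{4}.
$$

Here $\eta_{\max}$ is the maximum efficiency, $\eta_C$ the Carnot efficiency and $P_{\max}=GS^2(\Delta T)^2/4$ the maximum power. The figure of merit also diverges for $p=L^{-a}$ with any $0<a<1/3$. At fixed $p$, the lower bound in (9) shows that Fourier's law fails.

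The proof also clarifies the mechanism proposed in Ref. [4]. The width of the velocity distribution cannot be decisive by itself, since it exceeds the drift in linear response even at $p=1$. The essential property of a shifted Maxwellian is that the mean of $vw$ vanishes to first order in the shift. The Proposition and (21) establish that this part of the energy current becomes negligible, without assuming a form for the distribution.

Two problems remain open. Our range of exponents contains both the hydrodynamic value $2/3$ and the fitted value $0.79$, and does not decide between them. Also, the divergence at exactly $p=0$ is not proved, because Lemma 3 uses the randomness of encounters. For that case, Theorem 1 reduces the problem to showing that the single coefficient $\mathcal L(w,w)$ tends to zero.
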